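\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{/\!\!/}

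\begin{document}

\title[The nonorientable genus four surface]{The mapping class group of a nonorientable genus four surface is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the mapping class group of the closed nonorientable surface of
genus four in the orthogonal group $\Or(3529)$. This is the first closed
nonorientable surface for which linearity was in doubt. Following Bigelow
and Budney, we pass from the Lawrence--Krammer representation to the
punctured sphere, and from there to a branched double cover, in our case
a cover of the projective plane. The cover accounts only for a subgroup
of infinite index. Using the four real bitangents of a plane quartic
without real points, we show that the whole group is obtained from this
subgroup by adjoining one involution that centralizes the stabilizer of
a curve. That involution can be represented by a generic reflection. We
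deduce that the automorphism group of the nonorientable surface group of
genus three is linear, and that the mapping class group of a closed
nonorientable surface embeds in a compact Lie group exactly when the
genus is at most four.
\end{abstract}

\subjclass[2020]{57K20; 20F36, 20E06, 14P25}
\keywords{Mapping class group, nonorientable surface, linear group, braid group, real quartic}

\maketitle

\section{Introduction}

Write $N_g$ for the connected sum of $g$ projective planes, the closed
\emph{nonorientable surface of genus $g$}. Its \emph{mapping class group}
$\Mod(N_g)$ consists of the isotopy classes of all its diffeomorphisms.
We call a group \emph{linear} if it is isomorphic to a group of
invertible complex matrices. The groups $\Mod(N_1)$ and $\Mod(N_2)$ are
finite, and $\Mod(N_3)$ is $\GL_2(\Z)$ \cite{BC}. To our knowledge, the
linearity of $\Mod(N_g)$ has not been decided for any $g\ge4$.

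We settle the case $g=4$, by showing that $\Mod(N_4)$ is isomorphic to a
subgroup of $\Or(3529)$. On the way we find that this group is an
amalgamated product of two subgroups, each of which comes from a
branched double cover. As a consequence the automorphism group of
$\pi_1N_3$ is linear. We do not decide linearity for $g\ge5$, but we do
show that four is the last genus with a faithful orthogonal or unitary
representation.

The model for the proof is the treatment of the orientable genus two
surface by Bigelow and Budney \cite{BB}. They begin with the
Lawrence--Krammer representation of a braid group, which is faithful by
theorems of Bigelow \cite{Bigelow} and Krammer \cite{Krammer}. They
rescale it to kill the center, induce it to the mapping class group of a
punctured sphere, pull it back along a branched double cover, and add a
summand that detects the covering involution. In Section \ref{PLANE} we
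use the first two of these steps to represent the mapping class group of
the four-times punctured projective plane. We also produce a vector
whose stabilizer is the stabilizer of a one-sided curve.

The surface $N_4$ is a double cover of the projective plane with four
branch points. In the orientable genus two case every mapping class
commutes with the covering involution \cite{BH}. This fails for $N_4$,
and the main work is to find out what is missing. The answer, in Section
\ref{GENUS4}, is a single further involution, whose quotient is a disk.
In Section \ref{MATRICES} we add one coordinate to our representation.
The first involution changes the sign of this coordinate, and the second
is a reflection in a mirror tilted by a generic angle. Section
\ref{REMARKS} deals with surface group automorphisms and with higher
genus.

Korkmaz \cite{Korkmaz} proved the linearity of the orientable genus two
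group and of the hyperelliptic groups independently of \cite{BB}, and
Soroko \cite{Soroko} has treated some surfaces of genus one. For
orientable surfaces of genus at least three the question is open; see
\cite{Brevidelli} for the current position. The two factors of our
amalgam lift to hyperelliptic groups of genus three, so they were already
known to be linear, but both have infinite index in $\Mod(N_4)$. One of
them was studied by Stukow \cite{Stukow}. Szepietowski found a finite
presentation of $\Mod(N_4)$ \cite{Sz1}, which we do not use, and
studied the representations of $\Mod(N_g)$ of small dimension
\cite{Sz2}. Two of our tools are old. The equation
$h^2=l_1l_2l_3l_4$ for a plane quartic belongs to the classical theory
of bitangents, and the use of a transcendental parameter to represent an
amalgam faithfully goes back at least to Shalen \cite{Shalen}.

For a surface $S$, the symbol $\Mod(S,n)$ denotes the mapping class
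group relative to a set of $n$ marked points, which may be permuted.
Diffeomorphisms of the sphere are required to preserve orientation. The
space of $n$-element subsets of $S$ is $\Conf_nS$. If a Lie group
$\Gamma$ acts on a space $Z$, then $Z\hq\Gamma$ is the homotopy quotient
$(Z\times E\Gamma)/\Gamma$. An equivariant map that is an ordinary
homotopy equivalence induces a weak equivalence of homotopy quotients.

\section{The punctured projective plane}
\label{PLANE}

Place four marked points in the interior of a disk $D\subset\RP^2$, and
let $c$ be the core of the complementary M\"obius band. Put
$M=\Mod(\RP^2,4)$, and let $C\subset M$ be the stabilizer of the isotopy
class of the unoriented curve $c$. This section is devoted to the
following statement.

\begin{thm}
\label{plane}
The group $M$ acts faithfully and orthogonally on a Euclidean space $U$
of dimension $3528$. There is a unit vector $u\in U$ that is fixed by
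$C$ and satisfies
\[
0<\langle fu,u\rangle<1\qquad\text{for all } f\in M\setminus C .
\]
\end{thm}

The orientation cover of $\RP^2$ is a sphere with eight marked points.
The preimage of $c$ is a single curve $\tilde c$, with four marked
points on each side. Let $T\in\Mod(S^2,8)$ be the Dehn twist about
$\tilde c$. Each $f\in M$ has a unique orientation preserving lift
$\tilde f$. The injectivity in the next lemma is well known, see
\cite{GGM}.

\begin{lem}
\label{lift}
The homomorphism $f\mapsto\tilde f$ embeds $M$ in $\Mod(S^2,8)$. An
element $f$ lies in $C$ if and only if $\tilde f$ commutes with $T$.
\end{lem}

\begin{proof}
Let $\pi$ be the fundamental group of the punctured projective plane.
It is free, so square roots in $\pi$ are unique. If $\tilde f$ is
trivial, then the outer automorphism of $\pi$ induced by $f$ has a
representative that is the identity on a subgroup of index two. This
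representative fixes all squares, so it is the identity. Thus $f$ is
homotopic, and hence isotopic \cite{Epstein}, to the identity.

The lift $\tilde f$ commutes with $T$ exactly when it preserves the
isotopy class of $\tilde c$ \cite[Section 3.3]{FM}. This certainly holds
for $f\in C$. Conversely, if it holds then $f(c)^2$ is conjugate to
$c^{\pm2}$ in $\pi$. Hence $f(c)$ is conjugate to $c^{\pm1}$, and
$f\in C$ by \cite{Epstein}.
\end{proof}

We now run the construction of \cite[Section 2]{BB}, taking care that
the result is unitary. Let
\[
\Lambda\colon B_7\to\GL_{21}(\C)
\]
be the Lawrence--Krammer representation. It is faithful whenever its two
parameters are algebraically independent \cite{Bigelow,Krammer}. Budney
\cite{Budney} proved that they can be chosen algebraically independent
and of modulus one in such a way that $\Lambda$ preserves a definite
Hermitian form. We make this choice, and regard $\Lambda$ as unitary.

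The center of $B_7$ is generated by the full twist, which has exponent
sum $42$ and is sent by $\Lambda$ to a scalar $\lambda$ of modulus one.
Choose $\kappa$ with $\kappa^{42}\lambda=1$, and multiply
$\Lambda(\beta)$ by $\kappa$ raised to the exponent sum of $\beta$. The
resulting unitary representation $\Lambda'$ is trivial on the center. By
\cite[Lemma 2.2]{BB}, the quotient of $B_7$ by its center is the
stabilizer of one marked point in $\Mod(S^2,8)$. We view $\Lambda'$ as a
representation of this stabilizer. If $\Lambda'(\beta)$ is a scalar then
so is $\Lambda(\beta)$, and $\beta$ is central. So no nontrivial element
of the stabilizer is sent to a scalar.

Inducing $\Lambda'$ gives a faithful unitary representation $\cK$ of
$\Mod(S^2,8)$ on an orthogonal sum of eight blocks $\C^{21}$. A mapping
class permutes the blocks in the same way as it permutes the marked
points.

\begin{proof}[Proof of Theorem \ref{plane}]
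Let $U$ be the real vector space of block diagonal Hermitian matrices,
with the inner product $\langle A,B\rangle=\operatorname{tr}(AB)$. Its
dimension is $8\cdot21^2=3528$. An element $f\in M$ acts on $U$
orthogonally, as conjugation by $\cK(\tilde f)$.

Suppose that $f$ acts trivially. Then $\cK(\tilde f)$ commutes with
every block diagonal matrix, so it preserves each block and is a scalar
on each. Therefore $\tilde f$ fixes all the marked points and
$\Lambda'(\tilde f)$ is a scalar. It follows that $\tilde f=1$, and
$f=1$ by Lemma \ref{lift}.

The twist $T$ fixes the marked points, so $\cK(T)$ is a block diagonal
unitary matrix. Choose a complex number $\omega$ of modulus one such
that $\omega^2\alpha\beta\ne1$ for all eigenvalues $\alpha,\beta$ of
$\cK(T)$. The matrix
\[
3I+\omega\,\cK(T)+\bar\omega\,\cK(T)^{-1}
\]
lies in $U$, is positive definite, and has the same eigenspaces as
$\cK(T)$. Let $u$ be its positive multiple of norm one. Then $fu=u$ if
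and only if $\cK(\tilde f)$ commutes with $\cK(T)$. Since $\cK$ is
faithful, Lemma \ref{lift} shows that this happens exactly for $f\in C$.
For any other $f$, the unit vectors $fu$ and $u$ are distinct, so
$\langle fu,u\rangle<1$. Finally $\langle fu,u\rangle>0$, because it is
the trace of a product of two positive definite matrices.
\end{proof}

\section{The genus four surface}
\label{GENUS4}

Our next goal is to describe $\Mod(N_4)$ in terms of the pair $(M,C)$.

\begin{thm}
\label{amalgam}
There is a subgroup $E$ of index two in $M$, containing $C$, such that
\[
\Mod(N_4)\cong(E\times\Z_2)*_C(C\times\Z_2).
\]
In other words, $\Mod(N_4)$ is obtained from $E$ by adjoining generators
$a$ and $b$, subject to the relations that $a^2=b^2=1$, that $a$
commutes with $E$, and that $b$ commutes with $C$.
\end{thm}

A \emph{real curve} is a compact connected Riemann surface together with
an antiholomorphic involution, called conjugation. Isomorphisms of real
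curves are holomorphic and commute with conjugation. We say that a real
curve is \emph{pointless} if it has genus three and conjugation has no
fixed point. The quotient of a pointless curve by conjugation is $N_4$,
and every conformal structure on $N_4$ arises in this way from its
orientation cover. We shall write down all pointless curves in one
family, and then apply the van Kampen theorem to the parameter space.

We begin with plane quartics. All forms below are in three variables,
and are real unless we say otherwise. A quartic form $f$ is
\emph{positive} if $f(x)>0$ for all nonzero $x\in\R^3$, and
\emph{smooth} if it has no singular point in $\CP^2$. A \emph{bitangent}
is a line on which $f$ restricts to a square. We need the following
classical facts, for which see \cite{Zeuthen} and \cite{PSV}.
\begin{itemize}
\item A smooth quartic has exactly $28$ complex bitangents, and they
depend continuously on the quartic.
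\item (Zeuthen) A smooth positive quartic has exactly four real
bitangents.
\item (Klein) The smooth positive quartics form a connected set.
\end{itemize}

Let $\cL$ be the nine-dimensional manifold of forms $L=l_1l_2l_3l_4$,
where the $l_i$ are linear forms defining four distinct lines. For
$L\in\cL$, the subset $\{L\ge0\}$ of $\RP^2$ consists of the four lines
and some of the regions between them, so it is connected. Suppose that
$h$ is a quadratic form and that $h^2-L$ is positive. Then $h$ has no
zero on $\{L\ge0\}$, so it has constant sign there. In particular $h$ is
definite on each of the four lines, and these lines are bitangents of
$h^2-L$.

\begin{lem}
\label{submersion}
Suppose that $L=l_1l_2l_3l_4\in\cL$ and that $h^2-L$ is positive. Then
the map $(h,l_1,\dots,l_4)\mapsto h^2-l_1l_2l_3l_4$ is a submersion to
the space of quartic forms at this point.
\end{lem}

\begin{proof}
The derivative sends a quadratic form $k$ and linear forms
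$m_1,\dots,m_4$ to $2hk-\sum m_iL/l_i$. Suppose that this is zero. On
the line $l_1=0$ we get $2hk=m_1l_2l_3l_4$. The restriction of $h$ to
this line is an irreducible quadratic, while the restrictions of $l_2$,
$l_3$ and $l_4$ are nonzero linear forms. So $m_1$ and $k$ vanish on the
line. The same holds on the other three lines. Hence $k=0$ and
$m_i=c_il_i$ for some constants with $\sum c_i=0$. The kernel thus has
dimension three. The rank is $18-3=15$, which is the dimension of the
space of quartic forms.
\end{proof}

\begin{prop}
\label{quartics}
If $L\in\cL$ and $h^2-L$ is positive, then $h^2-L$ is smooth.
Conversely, every smooth positive quartic is equal to $h^2-L$ for
exactly one pair $(L,h)$ such that $L\in\cL$ and $h$ is positive on
$\{L\ge0\}$.
\end{prop}

\begin{proof}
Suppose that $f=h^2-L$ is positive and has a singular point $p$. Then
$p$ is not real, so it lies on exactly one real line $\ell=0$. This line
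also passes through the singular point $\bar p$, so $f$ restricts to a
square on it. It is not one of the lines $l_i=0$. For otherwise $h(p)=0$
and $p$ lies on none of the other three lines, so that
$df=-(L/l_i)\,dl_i\ne0$ at $p$.

Consider the quartics $f+\ell k$, with $k$ a cubic form. Their only
common zeros are $p$ and $\bar p$, and they are smooth at these points
when $k$ does not vanish there. By Bertini's theorem there are
arbitrarily small real $k$ for which $f+\ell k$ is smooth. Such a
quartic is positive and has $\ell=0$ as a bitangent. By Lemma
\ref{submersion} it has four further real bitangents, close to the lines
$l_i=0$. This contradicts Zeuthen's count and proves the first
statement.

Now consider the set of smooth positive quartics that have the form
$h^2-L$ with $L\in\cL$. It is nonempty, by the first statement applied
to a large definite $h$, and it is open by Lemma \ref{submersion}. We
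claim that it is closed among the smooth positive quartics. Suppose that
$h_n^2-L_n$ converges to such a quartic $f$. After passing to a
subsequence, the four lines of $L_n$ converge to four distinct
bitangents of $f$. The pairs $(L_n,h_n)$ are bounded. Otherwise we could
rescale them and obtain, in the limit, a nonzero product of four
distinct lines that is a square. So a subsequence converges, giving
$f=h^2-L$. Here $L\ne0$ because $f$ is smooth, so $L\in\cL$. This proves
the claim, and existence follows from Klein's theorem, after a change of
the sign of $h$ if necessary.

Finally, suppose that $(L,h)$ and $(L',h')$ are two such pairs for the
same $f$. The lines of both $L$ and $L'$ are the four real bitangents of
$f$. On each of these lines $h$ and $h'$ are positive and have the same
square. So the quadratic form $h-h'$ vanishes on four lines, which gives
$h=h'$ and $L=L'$.
\end{proof}

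To include the hyperelliptic curves we introduce one more parameter. Let
$\cX$ be the set of triples $\xi=(L,h,\eps)$, with $L\in\cL$, $h$ a
quadratic form and $\eps\in\R$, such that
\begin{enumerate}
\item[(i)] $h(x)>|\eps|\sqrt{L(x)}$ for every nonzero $x\in\R^3$ with
$L(x)\ge0$, and
\item[(ii)] if $\eps=0$ then $h$ is nondegenerate.
\end{enumerate}
Both conditions are open, so $\cX$ is a manifold of dimension $16$. For
fixed $L$, condition (i) is convex in $(h,\eps)$. Define
\[
X_\xi=\{(x,w) : w^2=L(x),\ h(x)=\eps w\}.
\]
Here $x\in\C^3\setminus\{0\}$ and $w\in\C$, and $(x,w)$ is identified
with $(sx,s^2w)$ for all $s\in\C^*$. Conjugation acts on the coordinates
in the usual way.

Let $\Gamma=\SL_3(\R)\times\R^*\times\R_{>0}$, a Lie group of dimension
ten. It acts on $\cX$ by
\[
(A,\mu,\nu)\cdot(L,h,\eps)=
(\mu^2L\circ A^{-1},\ \nu h\circ A^{-1},\ \nu\eps/\mu).
\]
For $\gamma=(A,\mu,\nu)$, the map $(x,w)\mapsto(Ax,\mu w)$ is an
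isomorphism from $X_\xi$ to $X_{\gamma\xi}$.

\begin{prop}
\label{family}
The $X_\xi$ form a smooth family of pointless curves over $\cX$, and
every pointless curve is isomorphic to one of them. Each isomorphism
$X_\xi\to X_{\xi'}$ is induced by exactly one $\gamma\in\Gamma$ with
$\gamma\xi=\xi'$.
\end{prop}

\begin{proof}
Condition (i) shows that $X_\xi$ has no real point. If $\eps\ne0$ then
$X_\xi$ projects isomorphically to the plane quartic $h^2-\eps^2L=0$.
This quartic is positive by (i), and so smooth by Proposition
\ref{quartics}. If $\eps=0$ then each line of $L$ meets the smooth conic
$h=0$ in two distinct conjugate points. Two of the lines meet only in a
real point, which is not on the conic. So $X_\xi$ is a double cover of
the conic with eight distinct branch points. In both cases the two
equations cut out a curve of genus three transversally, and so the
family is smooth and proper. In both cases the projection to $\CP^2$ is
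the canonical map.

Let $X$ be a pointless curve. A basis of real holomorphic differentials
makes its canonical map commute with conjugation. If $X$ is not
hyperelliptic then it is the zero set of a smooth positive quartic, and
Proposition \ref{quartics} identifies it with some $X_{(L,h,1)}$.

If $X$ is hyperelliptic then it is a double cover of a smooth real conic
$h=0$. No branch point is real, since the point of $X$ above it would be
real. So the branch points form four conjugate pairs, which span four
distinct real lines. Let $L$ be a product of equations of these lines.
Conjugation on the conic has two lifts to the curve $w^2=L$, $h=0$,
namely $w\mapsto\pm\bar w$. After replacing $L$ by $-L$ if necessary, we
may assume that the conjugation of $X$ is $w\mapsto\bar w$. Since $X$
has no real point, $h$ has no zero on the connected set $\{L\ge0\}$. We
choose its sign to be positive there, and then $X=X_{(L,h,0)}$.

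Now take an isomorphism $X_\xi\to X_{\xi'}$, where
$\xi'=(L',h',\eps')$. Under the canonical maps it covers a unique
element of $\mathrm{PGL}_3(\R)=\SL_3(\R)$, and we may assume that this
element is the identity. If $\eps\ne0$ then $\eps'\ne0$ and
\[
h'^2-\eps'^2L'=\nu^2(h^2-\eps^2L)
\]
for some $\nu>0$. The uniqueness in Proposition \ref{quartics} gives
$h'=\nu h$ and $\eps'^2L'=\nu^2\eps^2L$. So $(1,\nu\eps/\eps',\nu)$ is
the one element of $\Gamma$ that does the job. If $\eps=0$ then
$\eps'=0$, and the two curves have the same conic and the same branch
points. Hence $L'$ is a multiple of $L$, and $h'=\nu h$, where $\nu>0$
because both forms are positive on the four lines. The isomorphism is
$(x,w)\mapsto(x,\mu w)$ for a unique $\mu$, which satisfies
$L'=\mu^2L$. It commutes with conjugation, so $\mu$ is real, and
$(1,\mu,\nu)$ is the required element.
\end{proof}

\begin{prop}
\label{moduli}
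The space $\cX\hq\Gamma$ is connected, with fundamental group
$\Mod(N_4)$.
\end{prop}

\begin{proof}
We first check that $\Gamma$ acts properly on $\cX$. Suppose that
$\xi_n\to\xi$ and $\gamma_n\xi_n\to\xi'$, with
$\gamma_n=(A_n,\mu_n,\nu_n)$. The maps $X_{\xi_n}\to X_{\gamma_n\xi_n}$
are isometries of the hyperbolic metrics, and these metrics vary
continuously in the family. So a subsequence converges uniformly to an
isomorphism $X_\xi\to X_{\xi'}$, which covers some $A\in\SL_3(\R)$.
Following four points whose images in $\CP^2$ are in general position,
we see that $A_n\to A$. Since $L$ and $h$ are nonzero at every point of
$\cX$, the numbers $\mu_n^2$ and $\nu_n$ then converge to positive
limits. So a subsequence of $\gamma_n$ converges, as required.

Let $\tilde\cX$ be the space of pairs consisting of a point $\xi\in\cX$
and an isotopy class of diffeomorphisms from $N_4$ to the quotient of
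$X_\xi$ by conjugation. It is a principal $\Mod(N_4)$-covering of $\cX$,
and the action of $\Gamma$ lifts to it. An isometry of a closed
hyperbolic surface that is isotopic to the identity is the identity. So,
by the uniqueness in Proposition \ref{family}, the lifted action is
free. It is also proper, so $\tilde\cX/\Gamma$ is a manifold of
dimension six.

Let $\cT$ be the Teichm\"uller space of $N_4$, which is homeomorphic to
$\R^6$; see \cite{EE,SS}. The natural map $\tilde\cX/\Gamma\to\cT$ is
continuous, and it is bijective by Proposition \ref{family}. By
invariance of domain it is a homeomorphism. Thus $\tilde\cX\hq\Gamma$ is
contractible, and it is a principal $\Mod(N_4)$-covering of
$\cX\hq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amalgam}]
Write $\Gamma=\Gamma_0\times\Z_2$, where $\Gamma_0$ is the identity
component and $\Z_2$ is generated by $(1,-1,1)$. This involution fixes
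$L$ and $h$ and changes the sign of $\eps$. Consider the
$\Gamma$-invariant open sets
\begin{align*}
\cU&=\{\xi\in\cX : \eps\ne0 \text{ or } h \text{ is positive definite}\},\\
\cV&=\{\xi\in\cX : h \text{ has signature } (2,1)\}.
\end{align*}
They cover $\cX$, because when $\eps=0$ the form $h$ is nondegenerate
and is positive definite on a two-dimensional subspace.

The projection $\cU\to\cL$ is a homotopy equivalence. Indeed, we can
deform $\cU$ fiberwise into the subset where $h$ is positive definite,
by adding to $h$ a growing multiple of $|x|^2$. That subset has convex
fibers and contains the section $L\mapsto(L,|x|^2,0)$. Since $\Z_2$ acts
trivially on $\cL$, we get
\[
\pi_1(\cU\hq\Gamma)=E\times\Z_2,\qquad\text{where } E=\pi_1(\cL\hq\Gamma_0).
\]
To identify $E$, regard the four lines of $L$ as points of the dual
projective plane. This makes $\cL/\R_{>0}$ a double cover of
$\Conf_4\RP^2$. The cover is connected, since carrying one point around
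a one-sided loop changes the sign of $L$. The inclusion of $\SL_3(\R)$
in $\Diff\,\RP^2$ is a homotopy equivalence \cite{EE}. Therefore
$(\Conf_4\RP^2)\hq\SL_3(\R)$ is a classifying space for the group of
diffeomorphisms of $\RP^2$ that preserve four marked points, and its
fundamental group is $M$. So $E$ is a subgroup of index two in $M$.

Next let $\cA$ be the set of pairs $(L,h)$ with $(L,h,0)\in\cV$. The
fibers of the projection $\cV\to\cA$ are open intervals symmetric about
$\eps=0$, and $\cU\cap\cV$ is the part of $\cV$ where $\eps\ne0$. The
two halves of $\cU\cap\cV$ are exchanged by $\Z_2$, and each projects to
$\cA$ by a homotopy equivalence. Putting $C'=\pi_1(\cA\hq\Gamma_0)$, we
get
\[
\pi_1(\cV\hq\Gamma)=C'\times\Z_2,\qquad
\pi_1((\cU\cap\cV)\hq\Gamma)=C'.
\]
The inclusion of $\cU\cap\cV$ in $\cV$ induces the inclusion of the
first factor. Its inclusion in $\cU$ induces the homomorphism $C'\to E$
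that comes from the projection $\cA\to\cL$.

It remains to see that $\cA$ is connected and that the image of $C'$ is
$C$. The group $\Gamma_0$ is transitive on forms of signature $(2,1)$,
so fix one such form $h$. The set $\{h\le0\}$ is a closed disk in
$\RP^2$, and $(L,h)$ belongs to $\cA$ exactly when $L$ is negative on
this disk. The lines that miss the disk form an open disk in the dual
plane, which we take to be the interior $D^\circ$ of $D$. Any four
distinct points of $D^\circ$ determine such an $L$ uniquely up to a
positive scalar. Hence $\cA$ is connected and
\[
\cA\hq\Gamma_0\simeq(\Conf_4D^\circ)\hq\SO(2,1).
\]
The group $\SO(2,1)$ preserves $D$, and its nonidentity component
reverses the orientation of $D$. So the image of $C'$ in $M$ consists of
classes that preserve $D$, and therefore lies in $C$. It contains all
braids in $D$, as well as a class that reverses the orientation of $D$.
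Conversely, an element of $C$ has a representative that preserves $D$.
After multiplying it by elements of the two kinds just mentioned, we may
assume that it is the identity on $D$. It is then trivial, because every
diffeomorphism of a M\"obius band that fixes the boundary is isotopic to
the identity relative to the boundary \cite{Epstein}. So the image of
$C'$ is $C$.

By Proposition \ref{moduli} and the van Kampen theorem, $\Mod(N_4)$ is
the pushout of $E\times\Z_2$ and $C'\times\Z_2$ over $C'$. This pushout
has the presentation in the statement.
\end{proof}

The generators $a$ and $b$ are both represented by the involution
$w\mapsto-w$ of a curve with $\eps=0$. For $a$ the form $h$ is definite,
and the quotient of $N_4$ is a projective plane. For $b$ it is
indefinite, and the quotient is a disk.

\section{Matrices}
\label{MATRICES}

We can now write down the representation. Let $U$ and $u$ be as in
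Theorem \ref{plane}, and form the orthogonal sum $\R e\oplus U$, where
$e$ is a new unit vector. Choose an orthonormal basis that begins with
$e$ and $u$. For $f\in E$, let $\rho(f)$ fix $e$ and act on $U$ as in
Section \ref{PLANE}. For an angle $\theta$, put
\[
\rho(a)=\begin{pmatrix}-1&0&0\\0&1&0\\0&0&I\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}-\cos\theta&-\sin\theta&0\\
-\sin\theta&\cos\theta&0\\0&0&I\end{pmatrix}.
\]
These are reflections. The first commutes with $\rho(E)$. The second
commutes with $\rho(C)$, since $\rho(C)$ fixes both $e$ and $u$. By
Theorem \ref{amalgam} we have defined a homomorphism
\[
\rho\colon\Mod(N_4)\to\Or(3529).
\]
Let $F\subset\C$ be the field generated by $i$ and the entries of the
matrices in $\rho(E)$. It is countable, so $z=\exp(i\theta)$ is
transcendental over $F$ for all but countably many $\theta$.

\begin{thm}
\label{main}
If $z$ is transcendental over $F$ then $\rho$ is faithful. In particular
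$\Mod(N_4)$ is linear, and embeds in $\Or(3529)$.
\end{thm}

\begin{proof}
Let $r=ab$. The group is generated by $E$, $r$ and $a$. The element $a$
commutes with $E$ and conjugates $r$ to its inverse, while $r$ commutes
with $C$. So every element can be written as
\[
g=f_0\,r^{k_1}f_1\,r^{k_2}\cdots f_{m-1}\,r^{k_m}f_m\,a^\delta ,
\]
where $\delta\in\{0,1\}$, the $k_j$ are nonzero integers, the $f_j$ lie
in $E$, and none of $f_1,\dots,f_{m-1}$ lies in $C$.

If $m=0$ then $\rho(g)$ acts as $f_0$ on $U$ and as $(-1)^\delta$ on
$e$. It is the identity only if $g=1$, by Theorem \ref{plane}.

Suppose that $m\ge1$. We complexify, and extend the inner product to a
Hermitian one. The matrix $\rho(r)$ is a rotation of the plane spanned
by $e$ and $u$. It has the unit eigenvectors $v_\pm=(e\pm iu)/\sqrt2$,
with eigenvalues $z^{\pm1}$. If $P_\pm$ is the orthogonal projection on
$v_\pm$, then
\[
\rho(r^k)=I+(z^k-1)P_++(z^{-k}-1)P_- .
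\]
It follows that $\rho(g)$ is the value at $z$ of a Laurent polynomial
whose coefficients are matrices over $F$. Let $s_j$ be the sign of
$k_j$. The coefficient of the power with exponent $|k_1|+\dots+|k_m|$ is
\[
\rho(f_0)\,P_{s_1}\,\rho(f_1)\,P_{s_2}\cdots
\rho(f_{m-1})\,P_{s_m}\,\rho(f_ma^\delta).
\]
The projections have rank one, so this matrix is nonzero provided that
all the numbers
\[
\langle\rho(f_j)v_{s_{j+1}},v_{s_j}\rangle
=\tfrac12\bigl(1+s_js_{j+1}\langle f_ju,u\rangle\bigr),
\qquad 1\le j\le m-1,
\]
are nonzero. They are, because $f_j\notin C$ gives
$0<\langle f_ju,u\rangle<1$. So the Laurent polynomial is not constant.
As $z$ is transcendental over $F$, we conclude that $\rho(g)\ne I$.
\end{proof}

\section{Remarks}
\label{REMARKS}

Let $S$ be a closed surface of negative Euler characteristic, and let
$p\in S$. By the Dehn--Nielsen--Baer theorem and its nonorientable
analogue, $\Aut(\pi_1S)$ is the group of isotopy classes of all
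diffeomorphisms of $S$ that fix $p$. Such a diffeomorphism induces one
of the real blow-up of $S$ at $p$. This gives a homomorphism
\[
\Aut(\pi_1S)\to\Mod(S\,\#\,\RP^2),
\]
and it is injective. To see this, note that the fundamental group of the
blow-up is an amalgam of the free group $\pi=\pi_1(S\setminus\{p\})$ and
$\Z$ over a cyclic subgroup. A class in the kernel acts on $\pi$ as
conjugation by an element of the amalgam that normalizes $\pi$. Since
$\pi$ fixes just one vertex of the Bass--Serre tree, this element lies
in $\pi$. So the class acts on $\pi$ by an inner automorphism, and is
trivial. Taking $S=N_3$ gives the following.

\begin{cor}
The automorphism group of
$\pi_1N_3=\langle x,y,z\mid x^2y^2z^2\rangle$ embeds in $\Or(3529)$.
\end{cor}

This is a counterpart, for a closed surface, of the linearity of the
automorphism group of the free group of rank two, which follows from
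\cite{Krammer4}. If we take $S$ to be orientable of genus two instead,
we see that $\Mod(N_5)$ contains $\Aut(\pi_1S)$. We do not know whether
either of these two groups is linear. What can be said is that a
representation like ours does not exist beyond genus four.

\begin{thm}
The group $\Mod(N_g)$ embeds in a compact Lie group if and only if
$g\le4$.
\end{thm}

The negative half is an adaptation of a known argument. The obstruction
originates with Kapovich and Leeb \cite{KL}, and its consequences for
matrix groups appear in \cite{AS} and \cite{Button}.

\begin{proof}
For $g\le3$ the group is finitely generated and virtually free. A free
subgroup of finite index embeds in $\SO(3)$, and we can induce. For
$g=4$ we have Theorem \ref{main}.

Suppose that $g\ge5$. Then $N_g$ contains an oriented subsurface of
genus two with one boundary curve $d$. Inside it, choose disjoint curves
$x$ and $y$ that cut off its two handles. The curves $y$ and $d$ bound a
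surface $S_y$ of genus one that contains $x$. By the chain relations
\cite[Section 4.4]{FM}, each of $T_x$ and $T_yT_d$ is a product of
twelve twists about nonseparating curves of $S_y$. All such twists are
conjugate in the mapping class group of $S_y$. So $T_x^{-1}T_yT_d$ is a
product of commutators of elements that commute with $T_y$ and $T_d$.
The same is true with $x$ and $y$ exchanged.

Take a finite-dimensional unitary representation of $\Mod(N_g)$, and fix
an eigenvalue $\delta$ of $T_d$. Let $n_{\alpha\beta}$ be the dimension
of the space on which $T_x$, $T_y$ and $T_d$ act as $\alpha$, $\beta$
and $\delta$. The determinant of $T_x^{-1}T_yT_d$ is one on each joint
eigenspace of $T_y$ and $T_d$, and symmetrically. So for any
homomorphism $\phi\colon\C^*\to\R$, continuous or not, we have
\begin{align*}
\sum_\alpha n_{\alpha\beta}\bigl(\phi(\beta)-\phi(\alpha)+\phi(\delta)\bigr)&=0
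\quad\text{for each }\beta,\\
\sum_\beta n_{\alpha\beta}\bigl(\phi(\alpha)-\phi(\beta)+\phi(\delta)\bigr)&=0
\quad\text{for each }\alpha .
\end{align*}
Adding all of these equations gives $\phi(\delta)=0$. Adding them with
the weights $\phi(\beta)$ and $\phi(\alpha)$ respectively then gives
\[
\sum_{\alpha,\beta}n_{\alpha\beta}\bigl(\phi(\alpha)-\phi(\beta)\bigr)^2=0 .
\]
Since $\phi$ is arbitrary, $\alpha/\beta$ is a root of unity whenever
$n_{\alpha\beta}\ne0$. So the image of $T_xT_y^{-1}$ is a unitary matrix
whose eigenvalues are roots of unity, and it has finite order. On the
other hand, $T_xT_y^{-1}$ lifts to the orientation cover of $N_g$ as a
product of twists about four disjoint, essential, pairwise nonisotopic
curves. It therefore has infinite order, and the representation is not
faithful.
\end{proof}

\end{document}
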